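\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bE}{\overline E}
\newcommand{\LL}{\mathbb L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dk}{\,d\kappa}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Mean-variance Hedging Under Partial Information\\ with Unobservable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

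\begin{abstract}
We solve the mean-variance hedging problem for continuous assets whose prices, drift and volatility may all be hidden from the hedger. Observable martingales need to remain martingales of the market only under an equivalent measure whose density and its inverse have all moments. The value function is a quadratic form in the unobserved wealth. Its kernel is the unique solution of a scalar backward Riccati equation on two conditionally independent copies of the probability space, and the optimal strategy is a linear feedback of a weighted filter of the wealth. The theorem of Mania, Tevzadze and Toronjadze corresponds to an observable kernel. The moment condition cannot be omitted: without it the value process can be a singular function of time, even when all observable martingales are continuous semimartingales of the market.
\end{abstract}

\section{Introduction}

A hedger seldom sees everything that drives his portfolio. A quote may be only a noisy proxy for the price at which a trade is settled. Trend and volatility may depend on hidden factors, and these factors usually affect the signals he does receive. He then does not know his own wealth, and his error in estimating it is correlated with future returns. We show how this correlation enters the optimal hedge.

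Let $(\Omega,F_T,F=(F_t)_{t\le T},P)$ be a filtered probability space and let the discounted prices form a continuous $\mathbb R^d$-valued semimartingale
$$
S_t=S_0+M_t+\int_0^t d\la M\ra_u\lambda_u,\qquad \la\lambda\cdot M\ra_T<\infty ,
$$
with local martingale part $M$. The hedger's information is a filtration $G$ with $G_t\subseteq F_t$. Given a capital $x$ and a claim $H\in L^2(F_T,P)$, his task is
\begin{equation}\label{mvh}
\text{to minimize}\quad E\big(x+(\pi\cdot S)_T-H\big)^2\quad\text{over } \pi\in\Pi(G),
\end{equation}
where $\Pi(G)$ is the space of square integrable $G$-predictable strategies.

For $G=F$ the problem is understood for general semimartingales; see \v Cern\'y and Kallsen \cite{CK} and Jeanblanc, Mania, Santacroce and Schweizer \cite{JMSS}. Schweizer \cite{Sch} treated restricted information when $S$ is a martingale, and Pham \cite{Ph1} treated a hidden drift when prices are observed. Mania, Tevzadze and Toronjadze \cite{MTT} allowed both a trend and unobserved prices, for $d=1$. Their hypotheses are:

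\smallskip
A) $G$-predictability of $\lambda$ and $\la M\ra$;

B) immersion: $G$-martingales are local martingales for $F$;

C) continuity of all $F$-local martingales;

D) existence of an equivalent local martingale measure for $S$ whose density process $Z$ satisfies $E(Z_T^2/Z_\tau^2|F_\tau)\le C$ for all stopping times $\tau$.

\smallskip\noindent
Their main result, Theorem 4.1, gives the optimal strategy as a feedback of the filtered wealth $E(X_t|G_t)$ through three scalar backward stochastic differential equations (BSDEs). Their Theorem 4.2 proves uniqueness under a strengthening D$^*$) of D). Their Remark 4.2 leaves open whether B) can be relaxed to the requirement that $G$-martingales be $F$-semimartingales.

The sequel \cite{MTT2} requires continuity of $G$ only. It gives a first-order condition for general $G$, but its solution of the problem still uses A) and B). Later work on restricted information includes local risk minimization \cite{CCC} and approximation by algorithmic strategies \cite{AS}. We know of no feedback solution with unobserved prices and a general trend that dispenses with A) or B). These two conditions exclude the basic situation of filtering theory, in which a hidden factor drives the drifts of both the price and the signal.

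We keep D), drop C) and D$^*$), allow any $d$, and weaken A) and B) as follows.

\smallskip
A$'$) $\la M\ra=\int c\dk$, where $\kappa$ is a continuous increasing $G$-adapted process, $\kappa_0=0$, and $c$ is $F$-predictable with $\varepsilon\Id\le c\le\varepsilon^{-1}\Id$ for some $\varepsilon>0$.

B$'$) B) holds under some probability $Q\sim P$ such that $dP/dQ$ and $dQ/dP$ have moments of all orders.

\smallskip\noindent
No observability is required of $\lambda$ or $c$. For $d=1$, A) implies A$'$) with $\kappa=\la M\ra$, and B) is the case $Q=P$. Condition B$'$) holds for diffusion observations with any bounded hidden drift. It does not in general cover delayed observations.

The filtered wealth is no longer a sufficient statistic. We show in Section 3 that the value function is a quadratic form in the wealth, with a kernel $k_t(\omega,\omega')$ that is a semimartingale on two copies of $\Omega$, conditionally independent given $G_T$. In Section 4 we prove the main result (Theorems \ref{main} and \ref{uniq}). The kernel is the unique solution of
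$$
dk_t=-a_t(\omega)^\top D_t^{-1}a_t(\omega')\dk_t+dn_t,\qquad k_T=0,
$$
where $n$ is a martingale and $a$, $D$ are explicit affine expressions in $(k,n)$. The optimal strategy is
$$
\pi^*_t=D_t^{-1}\big(g_t-E_Q(a_tX^*_t|G_t)\big),
$$
where $X^*$ is the optimal wealth and $g$ comes from a linear BSDE.

Section 5 treats diffusion models and answers the question of \cite[Remark 4.2]{MTT} in the negative. With one asset, the equations of \cite{MTT} can fail under the semimartingale hypothesis. With two assets, the value process need not solve any BSDE whose drift is absolutely continuous in time.

Several tools are borrowed. Passing to a measure under which immersion holds is the reference probability method of filtering, see \cite{BY}. Conditionally independent copies are standard in mean-field theory with common noise \cite{CD}. The closest Riccati equations known to us are those of Pham \cite{Ph2} and of de Feo and Mekkaoui \cite{FM}. The latter is an equation for a kernel on a fixed space of labels, and in both the coefficients are adapted to the common noise, which is the analogue of A). Deriving a Riccati BSDE from the value process follows \cite{MTT,Tang}, and isolating a nonnegative remainder in its drift also appears in \cite{ZYM}. Lemma \ref{fact} is a triangular factorization in the spirit of Gohberg and Krein \cite{GK}. The singular example rests on Larson's discovery \cite{La} that such factorizations may fail, in the form of Davidson's similarity theorem \cite{Da}.

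\section{Basic definitions and auxiliary facts}

Both filtrations satisfy the usual conditions, and $F_T$ is the completion of a standard Borel $\sigma$-algebra. Conditions A$'$), B$'$) and D) are in force until the end of Section 4. We write $E$ for expectation under $P$, and $\mu=c\lambda$, so that $dS=dM+\mu\dk$. For the martingale theory used below see \cite{DM}.

Let $\Pi(G)$ be the Hilbert space of $G$-predictable $\mathbb R^d$-valued processes with scalar product $(\pi,\gamma)=E\int_0^T\pi^\top\gamma\dk$ and norm $\|\pi\|$. Let $\Pi_t$ consist of the strategies vanishing on $[0,t]$, and $\Pi^b_t$ of those among them for which $\int_0^T|\pi|^2\dk$ is bounded. For $G$-predictable $\pi$ with $\int_0^T|\pi|^2\dk<\infty$ a.s., put
\begin{equation}\label{tau}
\tau_j=\inf\Big\{u:\int_0^u|\pi|^2\dk\ge j\Big\}\wedge T,\qquad \pi^j=\pi1_{[0,\tau_j]} .
\end{equation}
Almost surely $\tau_j=T$ for large $j$. In particular, $\Pi_t^b$ is dense in $\Pi_t$.

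\begin{prop}\label{closed}
The variable $\int_0^T|\mu|^2\dk$ has moments of all orders. There is $\delta\in(0,1)$ such that for all $t$, $\pi\in\Pi_t$ and $\xi\in L^2(F_t,P)$,
\begin{gather}
\delta\|\pi\|^2\le E(\pi\cdot S)_T^2\le E\sup_u(\pi\cdot S)_u^2\le\delta^{-1}\|\pi\|^2,\label{norm}\\
\delta\xi^2\le E\big((\xi+(\pi\cdot S)_T)^2|F_t\big).\label{coer}
\end{gather}
\end{prop}

\begin{proof}
These facts are known, see \cite{DMSSS}; we recall the argument because C) is not assumed. Let $\pi$ be $F$-predictable, vanish up to a stopping time $\tau$, and satisfy $\sup|\pi\cdot S|\in L^2$. Then $(\xi+\pi\cdot S)Z/Z_\tau$ is a martingale after $\tau$ for $\xi\in L^2(F_\tau)$. The Cauchy--Schwarz inequality and D) give (\ref{coer}) at $\tau$ for such $\pi$, with a constant $\delta_0$.

Let $K=\la\lambda\cdot M\ra$. Take $\xi=1$, and $\pi=-\lambda/y$ from $\tau$ until $K-K_\tau$ reaches $y$. This gives $\delta_0\le2P(K_T-K_\tau<y|F_\tau)+2/y$. Choosing $y=4/\delta_0$ and iterating, we see that $K_T-K_\tau$ has conditionally geometric tails, uniformly in $\tau$. Thus $K_T$ has all moments and $\lambda\cdot M\in BMO$. Consequently $E(\int|\pi^\top\mu|\dk)^2\le C\|\pi\|^2$ (see \cite{Kz} and \cite[Remark 2.3]{MTT}), which gives the upper bound in (\ref{norm}), and hence (\ref{coer}) on $\Pi_t$.

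By \cite[Theorem 4.1]{DMSSS}, D) implies $E\sup(\pi\cdot S)^2\le CE(\pi\cdot S)_T^2$. By It\^o's formula,
$$
\varepsilon\|\pi\|^2\le E(\pi\cdot S)_T^2+2E\Big(\sup|\pi\cdot S|\int_0^T|\pi^\top\mu|\dk\Big).
$$
Together these estimates give the lower bound.
\end{proof}

Thus $\cJ_t=\{(\pi\cdot S)_T:\pi\in\Pi_t\}$ is closed in $L^2(P)$. Let $\Gamma_t$ be the orthogonal projection onto it. Since $\cJ_t$ is stable under multiplication by bounded $G_t$-measurable variables, $\Gamma_t$ commutes with such multiplications. For $\xi\in L^2(F_t,P)$ the value function is
$$
U^H(t,\xi)=\essinf_{\pi\in\Pi_t}E\big((\xi+(\pi\cdot S)_T-H)^2|G_t\big),
$$
and in particular $U^0(t,\xi)=E((\xi-\Gamma_t\xi)^2|G_t)$. The initial position $\xi$ need not be observable.

Immersion under $Q$ is equivalent to each of the following identities \cite{BY}:
\begin{equation}\label{imm}
\begin{aligned}
E_Q(\xi|G_T)&=E_Q(\xi|G_t),&&\xi\in L^1(F_t,Q),\\
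E_Q(\eta|F_t)&=E_Q(\eta|G_t),&&\eta\in L^1(G_T,Q).
\end{aligned}
\end{equation}
The first is unaffected if $Q$ is multiplied by a $G_T$-measurable density. We therefore assume that $Q=P$ on $G_T$. This normalization preserves the moment condition, by the inequalities of Jensen and H\"older.

Let $L_t=E_Q(dP/dQ|F_t)$. Denote by $\LL$ the class of random variables with moments of all orders; it is the same under $P$ and $Q$. By Girsanov's theorem,
$$
dS=dN+\nu\dk,\qquad \nu=\mu+L_-\,\frac{d\la1/L,M\ra}{d\kappa},
$$
where $N$ is a continuous $Q$-local martingale. The Kunita--Watanabe and Burkholder inequalities show that
\begin{equation}\label{mom}
\int_0^T\big(L^2|\mu|^2+|\nu|^2\big)\dk\in\LL .
\end{equation}
Hence $\sup|\pi\cdot S|\in\LL$ for $\pi\in\Pi_0^b$. In integrals against $d\kappa$ we do not distinguish an RCLL process from its left limits.

Let $q(\omega,d\omega')$ be a regular version of $Q(\cdot|G_T)$. On $\Omega\times\Omega$ consider the symmetric probability $\wt Q=Q(d\omega)q(\omega,d\omega')$, with expectation $\wt E$. Variables on $\Omega$ are regarded as functions of the first coordinate. For a variable $\zeta$ on $\Omega\times\Omega$ put
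\begin{gather*}
\zeta'(\omega,\omega')=\zeta(\omega',\omega),\qquad E'\zeta(\omega)=\int\zeta(\omega,\omega')\,q(\omega,d\omega'),\\
\bE\zeta(\omega)=\int E'\zeta(\omega_1)\,q(\omega,d\omega_1).
\end{gather*}
Thus $\xi'$ is a copy of $\xi$, conditionally independent of it given $G_T$, and $\bE$ is the conditional expectation given $G_T$. Observable variables coincide with their copies. Let $\wt F^0_t=F_t\vee F'_t$, and let $\wt F$ be the usual augmentation of $\wt F^0$. We use the symbol $\LL$ on this space too.

\begin{lem}\label{double}
a) $\bE[\xi\eta']=\bE\xi\,\bE\eta$ for $\xi,\eta\in L^1(Q)$, and $\bE[L_t\xi]=E(\xi|G_t)$ for $\xi\in L^1(F_t,P)$.

b) $E'$ maps $\wt F$-adapted (predictable) processes to $F$-adapted (predictable) ones. The same holds for $\bE$, with $G$ in place of $F$.

c) $(F,Q)$-martingales and their copies are martingales for $\wt F^0$ and for $\wt F$. If $n$ is an $\wt F$-martingale, then $\bE n$ is a $G$-martingale.
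\end{lem}

\begin{proof}
Part a) follows from the definitions, (\ref{imm}) and $\bE L_t=1$. For bounded $F_t$-measurable $\xi,\eta$, the variable $E'[\xi\eta']=\xi\bE\eta$ is $F_t$-measurable by (\ref{imm}). A monotone class argument and right-continuity give b). For $\zeta\in L^1(F_T,Q)$ we have
$$
\wt E[\zeta\xi\eta']=E_Q[\zeta\xi\bE\eta]=\wt E[E_Q(\zeta|F_t)\xi\eta'],
$$
which gives the first claim of c). The second follows from b), since $\bE n_t=\wt E(n_T|G_t)$.
\end{proof}

By dominated convergence, $\bE$ also preserves the RCLL property of processes with integrable supremum. Finally, let $r^{il}=d\la N^i,N'^l\ra/d\kappa$. The matrix $r$ is bounded by the Kunita--Watanabe inequality, and $r'=r^\top$.

\section{The value kernel. The optimality principle}

Let $\cK$ be the class of $\wt F$-semimartingales $k=k_0-B+n$, with $B$ predictable of finite variation, $n$ a martingale and $B_0=n_0=0$, such that:
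\begin{itemize}
\item $k=k'$ and $k_T=0$;
\item $k_0$, $\int_0^T|dB|$ and $\sup|n|$ belong to $\LL$;
\item for some $\theta\in(0,1)$, all $t$ and all bounded $F_t$-measurable $\xi$,
\begin{equation}\label{class}
\bE[k_t\xi\xi']\le\theta\,\bE[L_t\xi^2].
\end{equation}
\end{itemize}

\begin{thm}\label{kernel}
There is $k\in\cK$ such that for all $t$ and all $F_t$-measurable $\xi\in\LL$,
\begin{equation}\label{U0}
U^0(t,\xi)=\bE\big[L_t\xi^2-k_t\xi\xi'\big].
\end{equation}
\end{thm}

\begin{proof}
Put $f=L\mu$ and $\Phi=\int_0^T|f|^2\dk\in\LL$.

{\it Step 1. The kernel of a subspace.} For $u=(\pi\cdot S)_T$ with $\pi\in\Pi_s$, let
$$
\ell_s(u)=L_sE(u|F_s)=E_Q\Big(\int_0^T\pi^\top f\dk\,\Big|F_s\Big).
$$
The map $\ell_s$ is continuous from $L^2(P)$ to $L^1(Q)$ and is linear over bounded $G_s$-measurable variables. Localizing (\ref{norm}) on sets of $G_s$ and using (\ref{imm}), we get $\delta E_Q(\int|\pi|^2\dk|F_s)\le E(u^2|G_s)$. Hence
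\begin{equation}\label{cs}
2\ell_s(u)-E(u^2|G_s)\le\delta^{-1}E_Q(\Phi|F_s).
\end{equation}

Let $\cV\subseteq\cJ_s$ be a closed subspace, stable under multiplication by bounded $G_s$-measurable variables. The conditional Gram--Schmidt procedure, applied to a dense sequence, gives a {\it $G_s$-basis} $(u_j)$ of $\cV$. This means that $E(u_ju_l|G_s)=0$ for $j\ne l$, that $E(u_j^2|G_s)$ is an indicator, and that the projection onto $\cV$ is $\Gamma^\cV\xi=\sum_jE(\xi u_j|G_s)u_j$. Define
$$
\varrho_s^\cV=\sum_j\ell_s(u_j)^2,\qquad k_s^\cV=\sum_j\ell_s(u_j)\,\ell_s(u_j)'.
$$
Then
\begin{equation}\label{var}
\varrho_s^\cV=\esssup_{u\in\cV}\big\{2\ell_s(u)-E(u^2|G_s)\big\}\le\delta^{-1}E_Q(\Phi|F_s).
\end{equation}
Indeed, expanding $u$ in the basis bounds the supremum by $\varrho^\cV_s$, and finite rational combinations of the $u_j$ give the opposite inequality. So both series converge and $|k_s^\cV|\le\frac12(\varrho_s^\cV+\varrho_s^{\cV\prime})$. By Lemma \ref{double}a), for bounded $F_s$-measurable $\xi,\eta$,
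\begin{equation}\label{form}
\bE[k_s^\cV\xi\eta']=E(\Gamma^\cV\xi\,\Gamma^\cV\eta|G_s).
\end{equation}
In particular neither series depends on the basis. For $\cV=\cJ_s$ we write $\varrho_s$ and $k_s^0$.

{\it Step 2. Comparison of two times.} Let $s<t$. By (\ref{form}), $\wt E(k_t^0|\wt F^0_s)=k_s^{\cJ_t}$. Joining $G_s$-bases of $\cJ_t$ and of $\cJ_s\ominus\cJ_t$, we obtain
\begin{equation}\label{incr}
\big|k_s^0-\wt E(k_t^0|\wt F_s^0)\big|\le\tfrac12(p+p'),\qquad p=\varrho_s-\varrho_s^{\cJ_t}.
\end{equation}
Let $f^t$ be the orthogonal projection of $f$, in $L^2(d\kappa\,dQ)$, onto the $(F_t\vee G_T)\otimes\mathcal B[0,T]$-measurable functions. Put $\Psi_t=\int_0^T|f^t|^2\dk$. We claim that
\begin{equation}\label{key}
E_Q(\varrho_t|F_s)\le\varrho_s^{\cJ_t}+\delta^{-1}E_Q(\Psi_t-\Psi_s|F_s).
\end{equation}

Take a $G_t$-basis $u_j=(\pi_j\cdot S)_T$ of $\cJ_t$ and write $\ell_t(u_j)=\psi_j+\chi_j$, where
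$$
\psi_j=E_Q\Big(\int\pi_j^\top f^s\dk\,\Big|F_t\Big),\qquad \chi_j=E_Q\Big(\int\pi_j^\top(f^t-f^s)\dk\,\Big|F_t\Big).
$$
By (\ref{imm}), conditioning an $F_s\vee G_T$-measurable variable on $F_t$ produces an $F_s\vee G_t$-measurable one. Therefore $\psi_j=E_Q(\ell_t(u_j)|F_s\vee G_t)$ and
$$
E_Q(\varrho_t|F_s)=E_Q\Big(\sum\psi_j^2\Big|F_s\Big)+E_Q\Big(\sum\chi_j^2\Big|F_s\Big).
$$
The argument for (\ref{cs}), applied to $f^t-f^s$ and to rational combinations of the $u_j$, gives $\sum\chi_j^2\le\delta^{-1}E_Q(\int|f^t-f^s|^2\dk|F_t)$. This accounts for the last term of (\ref{key}).

Next apply (\ref{var}) to $u=\sum_{j\le l}\alpha_ju_j\in\cJ_t$, with bounded $G_t$-measurable $\alpha_j$. We get
$$
E_Q\Big(\sum_{j\le l}(2\alpha_j\psi_j-\alpha_j^2)\Big|F_s\Big)\le\varrho_s^{\cJ_t}.
$$
This inequality survives pasting along finite $F_s$-measurable partitions. By density it therefore holds for all $\alpha_j\in L^2(F_s\vee G_t,Q)$. Taking $\alpha_j=\psi_j$ and letting $l\to\infty$ proves (\ref{key}).

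{\it Step 3. The semimartingale property.} Put $y_t=\varrho_t+\delta^{-1}E_Q(\Phi-\Psi_t|F_t)$. Then $\varrho_t\le y_t\le2\delta^{-1}E_Q(\Phi|F_t)$, and (\ref{key}) says that $p\le y_s-E_Q(y_t|F_s)$. By (\ref{incr}), the two processes
$$
\tfrac12(y+y')\pm k^0
$$
are nonnegative $\wt F^0$-supermartingales, dominated by a martingale with terminal value in $\LL$. Their right limits along the rationals (with the values at $T$ unchanged) are RCLL $\wt F$-supermartingales. Their Doob--Meyer increasing parts lie in $\LL$, by the moment inequality for potentials \cite[Chapter VI]{DM}. Hence the process $k_t=k^0_{t+}$ for $t<T$, $k_T=0$, is symmetric and has the required decomposition.

Since $\kappa$ is continuous, $\Gamma_u\to\Gamma_t$ strongly as $u\downarrow t$. Conditioning (\ref{form}) at time $u$ on $G_t$ and passing to the limit gives $\bE[k_t\xi\xi']=E((\Gamma_t\xi)^2|G_t)$ for bounded $F_t$-measurable $\xi$. This is (\ref{U0}), and it extends to $\xi\in\LL$ by truncation. Finally, (\ref{coer}) gives (\ref{class}) with $\theta=1-\delta$.
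\end{proof}

With any $k\in\cK$ we associate
\begin{equation}\label{aD}
z=\frac{d\la n,N\ra}{d\kappa},\qquad a=L\mu-E'[k\nu'+z'],\qquad D=\bE[Lc-kr].
\end{equation}
The vector $a$ is $F$-predictable, and $\int_0^T|a|^2\dk\in\LL$ by (\ref{mom}) and the bound $\int|z|^2\dk\le C[n]_T$. The matrix $D$ is symmetric and $G$-predictable, with $\sup|D|\in\LL$.

\begin{lem}\label{ito}
Let $k\in\cK$. For $F_s$-measurable $\xi\in\LL$ and $\pi\in\Pi_s^b$, put $X=\xi+\pi\cdot S$ and
\begin{align*}
I_t&=\bE\big[L_tX_t^2-k_tX_tX_t'\big],\\
A_t&=\int_s^t\big(\pi^\top D\pi+2\pi^\top\bE[aX]\big)\dk+\bE\int_s^tXX'\,dB .
\end{align*}
Then $A$ is $G$-predictable and $I-A$ is a $G$-martingale on $[s,T]$. Moreover $D\ge(1-\theta)\varepsilon\Id$, $d\kappa\,dP$-a.e.
\end{lem}

\begin{proof}
Under $\wt Q$, the drift of $LX^2$ is $L(2X\pi^\top\mu+\pi^\top c\pi)\dk$. Since $X'=\xi'+\pi\cdot S'$ with the same $\pi$, the drift of $kXX'$ is
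$$
-XX'dB+\big(X'\pi^\top(k\nu+z)+X\pi^\top(k\nu'+z')+k\pi^\top r\pi\big)\dk .
$$
All local martingale terms have suprema in $\LL$. By symmetry, the two terms linear in $\pi$ have the same image under $\bE$. The first assertion follows from Lemma \ref{double}.

Now take a partition $(s_i)$ of $[s,t]$. Let $I^i$ be the process $I$ started from $\xi$ at time $s_i$, with strategy $\pi1_{(s_i,T]}$. By continuity of $\pi\cdot S$, the restarted wealth converges uniformly to $\xi$ as the mesh tends to $0$. Dominated convergence gives
\begin{equation}\label{restart}
\sum_iE(I^i_{s_{i+1}}-I^i_{s_i})\to E\int_s^t\big(\pi^\top D\pi+2\pi^\top\bE[a\xi]\big)\dk+\wt E[\xi\xi'(B_t-B_s)].
\end{equation}
This computation did not use (\ref{class}), so it applies to $k/\theta$. For $k/\theta$ and $\xi=0$ the left side is nonnegative, by (\ref{class}). Hence $\bE[kr]\le\theta\bE[Lc]$, and $D\ge(1-\theta)\bE[Lc]\ge(1-\theta)\varepsilon\Id$.
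\end{proof}

\begin{prop}[Optimality principle]\label{opt}
Let $k$ be the kernel of Theorem \ref{kernel}, and let $\xi$ be bounded and $F_s$-measurable.

a) $EI_t\ge EI_s$ for every $\pi\in\Pi_s^b$ and $t\ge s$.

b) Let $\pi\in\Pi_s$ be optimal for $H=0$, that is, $(\pi\cdot S)_T=-\Gamma_s\xi$. Then the process $A$ associated with $\pi^j$ vanishes on $[s,\tau_j]$, for every $j$.
\end{prop}

\begin{proof}
We have $I_t=U^0(t,X_t)$ and $X_t-\Gamma_tX_t\in\xi+\cJ_s$, which gives a).

In b), $X_T$ is orthogonal to $\cJ_t$ and $X_T-X_t\in\cJ_t$. Hence $U^0(t,X_t)=E(X_T^2|G_t)$. For each $t$, the process $I$ associated with $\pi^{j+1}$ equals this martingale on the set $\{t\le\tau_{j+1}\}\in G_t$. Since $\tau_j<\tau_{j+1}$ on $\{\tau_j<T\}$, right-continuity shows that the two agree on $[s,\tau_j]$. So $A$ stopped at $\tau_j$ is a predictable martingale of finite variation, and it vanishes.
\end{proof}

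\section{BSDEs for the value function}

Put $H_t=E(H|F_t)$. By (\ref{norm}) there is a unique $b\in\Pi(G)$ with $E[H(\pi\cdot S)_T]=(b,\pi)$ for all $\pi\in\Pi(G)$. Integration by parts gives $b_t=\bE[L_t(H_t\mu_t+h_t)]$, where $h=d\la H_\cdot,M\ra/d\kappa$. Consider the triangular system
\begin{align}
dk_t&=-a_t^\top D_t^{-1}a_t'\dk_t+dn_t,& k_T&=0,\label{ric}\\
dw_t&=-a_t^\top D_t^{-1}g_t\dk_t+dm_t,& w_T&=0,\label{lin}
\end{align}
where $a$ and $D$ are given by (\ref{aD}), and
\begin{equation}\label{g}
g=b-\bE\Big[w\nu+\frac{d\la m,N\ra}{d\kappa}\Big].
\end{equation}
Equation (\ref{ric}) is posed on $\Omega\times\Omega$, and (\ref{lin}) on $\Omega$. A {\it solution} is a pair $(k,w)$ such that $k\in\cK$, $m$ is an $(F,Q)$-martingale, $E_Q\sup(|w|+|m|)^p<\infty$ for some $p>1$, and $D^{-1/2}g\in\Pi(G)$.

\begin{thm}\label{main}
Assume A$'$), B$'$), D), and let $H\in L^2(F_T,P)$. Then (\ref{ric})--(\ref{lin}) has a solution such that, for all $t$ and all bounded $F_t$-measurable $\xi$,
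\begin{equation}\label{value}
\begin{split}
U^H(t,\xi)={}&\bE\big[L_t\xi^2-k_t\xi\xi'\big]-2\bE\big[\xi(L_tH_t-w_t)\big]\\
&+E\Big(H^2-\int_t^Tg^\top D^{-1}g\dk\,\Big|G_t\Big).
\end{split}
\end{equation}
The optimal strategy is the unique $\pi^*\in\Pi_t$ satisfying, on $(t,T]$,
\begin{equation}\label{feed}
\pi^*=D^{-1}\big(g-\bE[aX^*]\big),\qquad X^*=\xi+\pi^*\cdot S .
\end{equation}
\end{thm}

For $\xi=x$, (\ref{value}) is a square trinomial in $x$ with leading coefficient $1-\bE k_t$. Integrating (\ref{feed}) against $S$ gives a linear forward equation for $X^*$.

For the proof we introduce, for $\pi\in\Pi_t$ and $X=\xi+\pi\cdot S$,
$$
R_{t,\xi}\pi=1_{(t,T]}\big(D^{1/2}\pi+D^{-1/2}\bE[aX]\big).
$$
This is well defined by Lemma \ref{volt}, from which we also take the stopping times $\sigma_v$.

\begin{lem}\label{fact}
Let $k\in\cK$ solve (\ref{ric}), and let $\xi$ be bounded and $F_t$-measurable. Then $R_{t,\xi}$ is a bijection of $\Pi_t$ onto itself, and for $\pi\in\Pi_t$,
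\begin{equation}\label{square}
E(X_T^2|G_t)=\bE\big[L_t\xi^2-k_t\xi\xi'\big]+E\Big(\int_t^T|R_{t,\xi}\pi|^2\dk\,\Big|G_t\Big).
\end{equation}
\end{lem}

\begin{proof}
By conditional independence,
\begin{equation}\label{ci}
\bE[XX'a^\top D^{-1}a']=|D^{-1/2}\bE[aX]|^2 .
\end{equation}
So for $\pi\in\Pi_t^b$ the process $A$ of Lemma \ref{ito} equals $\int_t^\cdot|R_{t,\xi}\pi|^2\dk$, which gives (\ref{square}).

Let $\pi\in\Pi_t$. By (\ref{square}) with $\xi=0$ and by (\ref{norm}), the sequence $R_{t,\xi}\pi^j$ is Cauchy in $\Pi_t$. It equals $R_{t,\xi}\pi$ on $\{\tau_j=T\}$. Hence $R_{t,\xi}\pi\in\Pi_t$ and (\ref{square}) holds. Injectivity follows from (\ref{square}) with $\xi=0$ and (\ref{norm}).

Let $\gamma\in\Pi_t$. By Lemma \ref{volt}, the Picard iterations for
$$
X=\xi+\int_t^\cdot\big(D^{-1/2}\gamma-D^{-1}\bE[aX]\big)^\top dS
$$
converge for each of the seminorms $(E_Q\sup_{u\le\sigma_j}X_u^2)^{1/2}$. Let $\pi$ be the integrand of the solution, extended by $0$ on $[0,t]$. It is $G$-predictable, and $\int_0^T|\pi|^2\dk<\infty$ a.s. Apply Lemma \ref{ito} to $\pi^j$, stop at $\tau_j$ and use (\ref{class}):
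$$
(1-\theta)E\big(\xi+(\pi^j\cdot S)_T\big)^2\le EI_{\tau_j}\le EI_t+\|\gamma\|^2 .
$$
By (\ref{norm}), $\sup_j\|\pi^j\|<\infty$. Thus $\pi\in\Pi_t$ and $R_{t,\xi}\pi=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=k_0-B+n$ be the kernel of Theorem \ref{kernel}, and put
$$
\check B=B-\int_0^\cdot a^\top D^{-1}a'\dk .
$$
This process is predictable and symmetric, with variation in $\LL$. Steps 1--3 show that $\check B=0$, which is (\ref{ric}). By (\ref{ci}), the process $A$ of Lemma \ref{ito} is
\begin{equation}\label{A}
A_t=\int_s^t|R_{s,\xi}\pi|^2\dk+\bE\int_s^tXX'd\check B .
\end{equation}

{\it Step 1. The remainder is nonnegative.} Fix $s<t$ and a bounded $F_s$-measurable $\xi$, and put $\pi^\circ=-D^{-1}\bE[a\xi]1_{(s,t]}$. By Proposition \ref{opt}a), the limit in (\ref{restart}) is nonnegative. Take $\pi=\pi^\circ1_{[0,\sigma_j]}\in\Pi_s^b$ there and let $j\to\infty$. This gives
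$$
\wt E[\xi\xi'(\check B_t-\check B_s)]\ge0 ,
$$
and the same holds for $\xi\in\LL$ by truncation. Let $X$ be continuous and $F$-adapted on $[s,T]$ with $\sup|X|\in\LL$, and let $\tau\ge s$ be a $G$-stopping time. Apply the last inequality to $X_{s_i}1_{\{s_i<\tau\}}$ on the intervals of a partition, sum, and let the mesh tend to $0$. We get
\begin{equation}\label{pos}
\wt E\int_s^\tau XX'd\check B\ge0 .
\end{equation}

{\it Step 2. Optimal strategies.} Let $\pi$ be optimal for $(s,\xi)$ and $H=0$. By Proposition \ref{opt}b), the process (\ref{A}) vanishes on each $[s,\tau_j]$. At time $\tau_j$ both of its terms have nonnegative expectation, by (\ref{pos}). So the first term vanishes identically, and then so does the second:
\begin{equation}\label{null}
\pi=-D^{-1}\bE[aX]\ \text{ on }(s,T],\qquad \bE\int_s^\cdot XX'd\check B\equiv0 .
\end{equation}

{\it Step 3. The remainder vanishes.} Take a partition $(s_i)$ of $[s,t]$. On $(s_i,s_{i+1}]$ let $\wt\pi$ and $\wt X$ be the optimal strategy and wealth for $(s_i,\xi)$. Outside $(s,t]$ put $\wt\pi=0$ and $\wt X=\xi$. By (\ref{null}),
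$$
\wt\pi-\pi^\circ=-D^{-1}\bE[a(\wt X-\xi)],\qquad \bE\int_s^t\wt X\wt X'd\check B=0 .
$$
Fix $j$, and let $O$ be the largest oscillation of $\pi^\circ\cdot S$, stopped at $\sigma_j$, over the intervals of the partition. For $v\le j$,
$$
\sup_{u\le\sigma_v}|\wt X_u-\xi|\le O+2\sup_{u\le\sigma_v}|((\wt\pi-\pi^\circ)\cdot S)_u| .
$$
By Lemma \ref{volt}, the function $e(v)=E_Q\sup_{u\le\sigma_v}(\wt X_u-\xi)^2$ is finite and
$$
e(v)\le2E_QO^2+C_j\int_0^ve(y)\,dy,\qquad v\le j .
$$
As the mesh tends to $0$, $E_QO^2\to0$ by dominated convergence, so $e(j)\to0$ by Gronwall's lemma. Since $j$ is arbitrary, $\bE\sup(\wt X-\xi)^2\to0$ in probability. By conditional independence, $\bE\sup|\wt X\wt X'-\xi\xi'|^2\to0$ in probability as well. The conditional Cauchy--Schwarz inequality now gives $\bE[\xi\xi'(\check B_t-\check B_s)]=0$.

By symmetry and polarization, $\wt E(\check B_t-\check B_s|\wt F_s^0)=0$ for all $s<t$. By right-continuity $\check B$ is an $\wt F$-martingale. Being predictable and of finite variation, it is zero.

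{\it Step 4. The linear equation.} By Lemma \ref{fact} and (\ref{norm}), $R=R_{0,0}$ is a bounded invertible operator on $\Pi(G)$. For any $\gamma\in\Pi(G)$ define
\begin{equation}\label{w}
w_t=E_Q\Big(\int_t^Ta^\top D^{-1/2}\gamma\dk\,\Big|F_t\Big),
\end{equation}
and let $m$ be the martingale part of $w$. By H\"older's and Doob's inequalities, $\sup|w|$ and $\sup|m|$ lie in $L^p(Q)$ for every $p<2$. For $\pi\in\Pi_0^b$, the product $w\,(\pi\cdot S)$ vanishes at times $0$ and $T$, and integration by parts gives
\begin{equation}\label{adj}
(\gamma,R\pi)=E\int_0^T\pi^\top\Big(D^{1/2}\gamma+\bE\Big[w\nu+\frac{d\la m,N\ra}{d\kappa}\Big]\Big)\dk .
\end{equation}
Choose $\gamma=(R^*)^{-1}b$. Then (\ref{adj}) says that $D^{1/2}\gamma$ is the process $g$ of (\ref{g}). So $w$ solves (\ref{lin}).

{\it Step 5. Completion of the square.} For $\pi\in\Pi_t$, (\ref{w}) gives
$$
E[H(\pi\cdot S)_T]=(\gamma,R\pi)=(\gamma,R_{t,\xi}\pi)-E_Q[\xi w_t].
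$$
Multiplying $\xi$ and $\pi$ by indicators of sets in $G_t$ gives the conditional form of this identity. Combining it with (\ref{square}), we find that $E((X_T-H)^2|G_t)$ equals the right side of (\ref{value}) plus
$$
E\Big(\int_t^T|R_{t,\xi}\pi-\gamma|^2\dk\,\Big|G_t\Big).
$$
By Lemma \ref{fact}, exactly one $\pi\in\Pi_t$ makes this term vanish, and it is characterized by (\ref{feed}).
\end{proof}

\begin{thm}\label{uniq}
Under A$'$), B$'$) and D), the solution of (\ref{ric})--(\ref{lin}) is unique.
\end{thm}

\begin{proof}
By Lemma \ref{fact}, every solution $k\in\cK$ of (\ref{ric}) satisfies (\ref{U0}) for bounded $\xi$. By polarization this determines $\wt E(k_t|\wt F_t^0)$, hence $\wt E(k_t|\wt F_s)$ for $s<t$. Letting $t\downarrow s$ determines $k_s$.

A solution of (\ref{lin}) has the form (\ref{w}) with $\gamma=D^{-1/2}g$. By (\ref{adj}) and (\ref{g}), $(\gamma,R\pi)=(b,\pi)$ on the dense set $\Pi_0^b$. Therefore $\gamma=(R^*)^{-1}b$.
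\end{proof}

We now recover the equations of \cite{MTT}. Let $d=1$ and assume A) and B), so that we may take $Q=P$ and $\kappa=\la M\ra$. Write a hat for $\bE$, and put
$$
\rho^2=\frac{d\la\wh M\ra}{d\kappa},\qquad \wt h=\frac{d\la\wh H,\wh M\ra}{d\kappa}-\wh h .
$$

\begin{cor}\label{old}
Assume A), B), D), with $d=1$. Then $k$ and $w$ are $G$-adapted. Put $V(2)=1-k$ and $V(1)=\wh H-w$, and let $\varphi(i)$ be the integrand against $\wh M$ in the Galtchouk--Kunita--Watanabe decomposition of the martingale part of $V(i)$. Then
\begin{equation}\label{scalar}
\begin{gathered}
D=1-\rho^2+\rho^2V(2),\qquad a=\lambda V(2)+\rho^2\varphi(2),\\
g=\lambda V(1)+\rho^2\varphi(1)-\wt h .
\end{gathered}
\end{equation}
Consequently, Theorems 4.1 and 4.2 of \cite{MTT} hold without C), and with D) in place of D$^*$).
\end{cor}

\begin{proof}
Here $f=\lambda$ is observable, so $\ell_t(u)$ is $G_t$-measurable by (\ref{imm}). Hence $k$ is $G$-adapted, and its canonical decompositions in $G$ and in $\wt F$ coincide by Lemma \ref{double}. We have $\bE[MM']=\wh M^2$, and $\bE[nM]=n\wh M$ for a $G$-martingale $n$. After localization by $G$-stopping times, these identities give $\bE r=\rho^2$ and $E'z'=d\la n,\wh M\ra/d\kappa$. This proves the formulas for $D$ and $a$. Then $w$ is $G$-adapted by (\ref{w}), and the formula for $g$ follows in the same way.

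Put $V_t(0)=E(\wh H_T^2-\int_t^Tg^2D^{-1}\dk|G_t)$. The drifts of $V(2)$, $V(1)$, $V(0)$ are $a^2/D$, $ag/D$, $g^2/D$, and $\bE[aX]=a\wh X$. These are the backward system and the feedback of \cite{MTT}.

Conversely, let $(Y(0),Y(1),Y(2))$ solve that system in the class of \cite[Theorem 4.2]{MTT}: $Y(2)$ is bounded and bounded away from $0$, while $Y(0)$ and $Y(1)^2$ are of class (D). Then $Y(2)$ is a bounded submartingale, so its increasing part lies in $\LL$, and $1-Y(2)\in\cK$. Since $Y(0)$ is a submartingale of class (D), $D^{-1/2}g\in\Pi(G)$. Hence $\wh H-Y(1)$, being of class (D), has the form (\ref{w}). Theorem \ref{uniq} identifies $Y(2)$ and $Y(1)$, and then $Y(0)$ is determined too.
\end{proof}

\section{Diffusion market models}

Let $(W^0,W^1)$ be a multidimensional $F$-Brownian motion and let
$$
dS_t=\mu_tdt+\sigma^0_tdW_t^0+\sigma_t^1dW_t^1,\qquad dY_t=\beta_tdt+dW_t^0,\quad Y_0=0 .
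$$
The hedger observes only $Y$, so $G=F^Y$. The coefficients are arbitrary bounded $F$-predictable processes, and $c=\sigma^0\sigma^{0\top}+\sigma^1\sigma^{1\top}$ is uniformly positive definite.

Conditions A$'$) and D) hold with $\kappa_t=t$. Under the measure with density $\mathcal E_T(-\beta\cdot W^0)$, the process $Y$ is an $F$-Brownian motion, so B$'$) holds by the representation theorem. Thus Theorems \ref{main} and \ref{uniq} apply, although A) and B) generally both fail. With $\wh\beta_t=E(\beta_t|G_t)$, the normalized measure $Q$ is described by
$$
L=\mathcal E\Big(\int_0^\cdot(\beta-\wh\beta)^\top(dY-\wh\beta\,dt)\Big),\qquad \nu=\mu-\sigma^0(\beta-\wh\beta),\qquad r=\sigma^0(\sigma^{0\prime})^\top .
$$

{\bf Example.} Let $S_t=\vartheta t+W_t$ with $\vartheta$ bounded and $F_0$-measurable. Let $G$ be trivial and $H=0$. Then $L=1$, $r=0$, $D=1$, and substitution in (\ref{ric}) and (\ref{feed}) shows that
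$$
k_t=\frac{(T-t)\,\vartheta\vartheta'}{1+(T-t)E\vartheta^2},\qquad \pi_t^*=-\frac{E[\vartheta X_t^*]}{1+(T-t)E\vartheta^2}.
$$
Two positions with the same filtered value $E\xi$ can therefore require different hedges.

\medskip
We turn to the question in \cite[Remark 4.2]{MTT}. In the markets below, past price moves are revealed to the hedger after they have affected his wealth. The drift in (\ref{value}) is always absolutely continuous with respect to $\kappa$, so part b) also shows that the moment condition in B$'$) cannot be omitted.

\begin{thm}\label{counter}
There are markets with $T=4$ and $\la M\ra_t=t\,\Id$ that satisfy A), C), D) and have the following properties. The filtration $G$ is trivial on $[0,1]$, B) holds under an equivalent measure, and every $G$-martingale is a continuous $F$-semimartingale. Moreover:

a) for $d=1$, the market and $H$ can be chosen so that the equations of \cite[Theorem 4.1]{MTT} fail;

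b) for $d=2$ and any increasing homeomorphism $\phi$ of $[0,1]$, they can be chosen so that $U^H(t,0)=\phi(t)$ on $[0,1]$.

If $\phi$ is singular, $U^H(\cdot,0)$ is not the sum of a local martingale and an absolutely continuous adapted process.
\end{thm}

\begin{proof}
Let $F$ be generated by independent Brownian motions $W$ and $W^0$ of dimensions $d$ and $1$. Put $S_t=W_t+(t-3)^+(1,0,\dots,0)^\top$. Conditions A), C) and D) are clear.

Let $\cH=L^2([0,1];\mathbb R^d)$, and let $\cH_t$ be the subspace of functions vanishing on $[0,t]$. Let $K=\sum_j\beta_je_j\otimes e_j$ be a positive compact operator on $\cH$, with $(e_j)$ orthonormal and $\frac12\ge\beta_1\ge\beta_2\ge\cdots$. Put $\eta_j=\int_0^1e_j^\top dW$. Choose a nonnegative integer-valued function $\iota$ of $W_2^0-W_1^0$ with $P(\iota\ge j)=2\beta_j$, and an orthonormal sequence $(\psi_j)$ in $L^2[2,3]$, extended by zero. Let $G$ be generated by $W_{t\vee3}-W_3$ and by
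$$
Y_t=W^0_{t\wedge3}-W^0_{t\wedge1}+\int_0^t\sum_{j\le\iota}\eta_j\psi_j(u)\,du .
$$

The drift of $Y$ is $F_2$-measurable, supported by $[2,3]$ and a.s. square integrable. The Girsanov density that removes it therefore has conditional mean one given $F_2$. Under the new measure, the generators of $G$ are $F$-Brownian motions on their respective intervals, so $G$ is continuous and immersed. It follows that $G$-martingales under $P$ are continuous $F$-semimartingales.

The $\sigma$-algebra $G_3$ reveals $\iota$, the variables $\eta_j+\int\psi_jdW^0$ for $j\le\iota$, and nothing else about $W$. Hence, for $\xi=\int_0^1p^\top dW$ with $p\in\cH$,
$$
E\big(E(\xi|G_3)\big)^2=\sum_j\tfrac12P(\iota\ge j)\la p,e_j\ra^2=\la p,Kp\ra .
$$
Gains made on $(1,3]$ are orthogonal to $\xi$ and to later gains, because the increments of $W$ on $(1,3]$ are independent of $F_1\vee G_4$. So it is optimal not to trade there. Gains made on $(3,4]$ are $G_4$-measurable, and $E(\xi|G_4)=E(\xi|G_3)$. On $(3,4]$ the hedger faces a fully observed Bachelier market with unit mean-variance tradeoff, in which the mean square of an observable position can be reduced exactly by the factor $e^{-1}$.

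Put $\alpha=1-e^{-1}$ and $H=\int_0^1h^\top dW$ with $h\in\cH$. Strategies on $[0,1]$ are deterministic, and we conclude that
\begin{equation}\label{dist}
U^H(t,0)=\min_{p\in\cH_t}\la h-p,(\Id-\alpha K)(h-p)\ra,\qquad t\le1 .
\end{equation}

a) Take $h=e_1=1$ and $K=\frac12e_1\otimes e_1$. Then (\ref{dist}) equals $t-\alpha t^2/(2-\alpha(1-t))$. On $[0,1]$ we have $\lambda=0$, $\wh M_t=E(M_t|G_t)=0$ and $\wt h=-1$. The equation for $V(0)$ in \cite{MTT} would thus give $U^H(t,0)=t+\text{const}$, which is false.

b) Identify $\mathbb R^2$ with $\mathbb C$. Take the operator $\cT$ of Lemma \ref{nest} with $\epsilon=\alpha/2$, and put $K=(\Id-\cT^*\cT)/\alpha$ and $h=\cT^{-1}1$. Then (\ref{dist}) is the squared distance from the constant $1$ to $\cH_{\phi(t)}$, which is $\phi(t)$.

The last assertion follows from the uniqueness of the canonical decomposition.
\end{proof}

{\bf Remark 5.1.} Two assets are used in b) because the similarity theorem is stated for complex Hilbert spaces; we do not claim b) for $d=1$. Singular drifts also occur under full information when the control weight degenerates \cite{ZYM}. Here the cost is uniformly convex by (\ref{norm}), and the singularity is caused by the flow of information.

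\appendix
\section{Appendix}

\begin{lem}\label{volt}
Let $k\in\cK$ and put
$$
\Lambda_t=\int_0^t\bE[|a|^2+|\nu|^2]\dk,\qquad \sigma_v=\inf\{t:\Lambda_t\ge v\}\wedge T .
$$
Almost surely $\sigma_v=T$ for large $v$. Let $\pi$ be $G$-predictable with $\int_0^T|\pi|^2\dk<\infty$ a.s., and let $X$ be $F$-predictable. Then for $v\le j$,
\begin{gather*}
E_Q\sup_{u\le\sigma_v}(\pi\cdot S)_u^2\le C_j\,E\int_0^{\sigma_v}|\pi|^2\dk,\\
E\int_0^{\sigma_v}\big|D^{-1}\bE[aX]\big|^2\dk\le C\int_0^vE_Q\sup_{u\le\sigma_y}X_u^2\,dy ,
\end{gather*}
the second inequality whenever its right side is finite. In particular, $\bE\sup(\pi\cdot S)^2<\infty$ a.s.
\end{lem}

\begin{proof}
The process $\Lambda$ is finite, continuous and $G$-adapted. Doob's inequality bounds the contribution of $\pi\cdot N$. Since $\pi$, $\kappa$ and $\sigma_v$ are $G_T$-measurable,
$$
\bE\Big(\int_0^{\sigma_v}|\pi^\top\nu|\dk\Big)^2\le v\int_0^{\sigma_v}|\pi|^2\dk .
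$$
This proves the first inequality, and applying it to $\pi^j$ gives the last assertion. For the second inequality use $|\bE[aX]|^2\le\bE|a|^2\,\bE X^2$, the boundedness of $D^{-1}$ (Lemma \ref{ito}) and the time change $y=\Lambda_u$.
\end{proof}

We use the following form of Davidson's similarity theorem \cite{Da}. If $\Theta$ is an order isomorphism between two continuous nests on a separable complex Hilbert space, then there is an invertible operator that maps each member $\mathcal N$ of the first nest onto $\Theta(\mathcal N)$, and that is the sum of a unitary operator and a compact operator of arbitrarily small norm.

\begin{lem}\label{nest}
Let $\phi$ be an increasing homeomorphism of $[0,1]$ and $\epsilon>0$. There is an invertible operator $\cT$ on $L^2([0,1];\mathbb C)$ such that $\cT\cH_t=\cH_{\phi(t)}$ for all $t$, and $\Id-\cT^*\cT$ is positive, compact and of norm at most $\epsilon$.
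\end{lem}

\begin{proof}
Let $0<\eta<1/4$. The similarity theorem gives $\cT_0$ with $\cT_0\cH_t=\cH_{\phi(t)}$, such that $\cT_0^*\cT_0-\Id$ is compact and of norm at most $\eta$. Let $K_0$ be the absolute value of this compact operator. It remains to correct the sign.

For $y>0$ put $Z_yp(t)=y\int_0^te^{-y(t-s)}p(s)\,ds$. This is a compact contraction that leaves every $\cH_t$ invariant. Its real part $C_y$ has kernel $\frac y2e^{-y|t-s|}$, so $0\le C_y\le\Id$ and $C_y\to\Id$ strongly as $y\to\infty$.

Suppose that $K_j$ is positive and compact, with $\|K_j\|\le2^{-j}\eta$. Writing $p=C_yp+(\Id-C_y)p$, we get
$$
K_j\le2^{1-j}\eta\,C_y+K_{j+1},\qquad K_{j+1}=2(\Id-C_y)K_j(\Id-C_y).
$$
By compactness we can choose $y=y_j$ so that $\|K_{j+1}\|\le2^{-j-1}\eta$. The operator $V=\sum_{j\ge0}2^{1-j}\eta Z_{y_j}$ is compact, leaves every $\cH_t$ invariant, and satisfies $\|V\|\le4\eta$ and $\operatorname{Re}V\ge K_0$. Hence
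$$
(\Id+V)^*(\Id+V)\ge\Id+2K_0\ge\cT_0^*\cT_0 .
$$
By the Neumann series, $(\Id+V)^{-1}\cH_t=\cH_t$. So $\cT=\cT_0(\Id+V)^{-1}$ has the required properties when $\eta$ is small enough.
\end{proof}

\end{document}
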